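\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Exact bounds on the condensate across the polaronic-to-molecular\\ transition of a Bose--Fermi mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a resonant Bose--Fermi mixture, pairing into molecules empties the Bose--Einstein condensate. The condensate fraction $\phi$, the order parameter of this transition, has been measured, but at strong coupling it is known theoretically only from approximate or numerical methods. Here, we prove that a negative boson chemical potential $\mu_B$ and Tan's contact $\mathcal C$ impose the ceiling $\phi\le n_F\mathcal C/(4m_r^2\mu_B^2N_B)$, up to explicit corrections from boson repulsion and finite size. It holds at any density ratio, mass ratio and temperature, and it extends to traps and to states out of equilibrium. At unitarity, published values of the polaron energy and contact place the ceiling at $0.76$, to be compared with the Monte Carlo quasiparticle weight $Z=0.759(3)$. The ceiling also limits the area under the depletion curve in terms of a single variational energy. In the impurity limit we obtain a closed-form bound that needs no input at all. It gives $Z\le0.83$ at unitarity for equal masses and falls as $(4/3\pi)(k_Fa)^3$ on the molecular side.
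\end{abstract}

\maketitle

\section{Introduction}

Bosons normally condense at zero temperature, but they can be prevented from doing so by binding to fermions. For mixtures with no more bosons than fermions, theory predicts that an increasing attraction turns a polaronic condensate into a Fermi gas of molecules \cite{Powell,Fratini,Ludwig,Bertaina}. $T$-matrix and fixed-node calculations further indicate that the depletion curve hardly depends on the boson concentration, and that it reduces to the quasiparticle weight $Z$ of the Fermi polaron when the bosons are dilute \cite{Guidini}.

Duda \emph{et al.} observed this depletion in a density-matched $^{23}$Na--$^{40}$K mixture and found agreement with $T$-matrix and functional renormalization group (fRG) results \cite{Duda}. Neither method has a small parameter near resonance. Later work has examined mechanical stability \cite{Gualerzi} and droplet formation \cite{Foster}, again within approximate schemes, and suggests that the measured mixture was not stable over the whole sweep \cite{Gualerzi}. Exact statements about the order parameter are scarce. The classic upper bounds on condensation \cite{Roepstorff,Toth,Leggett} concern pure Bose systems. For the unitary Fermi polaron, a rigorous upper bound on $Z$ was derived in Ref.~\cite{Levinsen}, but it tends to the trivial value $1$ as the number of fermions grows.

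In this work, we show that the order parameter is bounded by the equation of state, without any approximation and at any density ratio. The bound is nearly saturated by the unitary polaron, and it can be integrated across the resonance. A second inequality gives a parameter-free ceiling on $Z$ which remains below one in the thermodynamic and zero-range limits. To our knowledge, both inequalities are new. Their proofs are given in the Supplemental Material.

\section{Resonant mixtures at arbitrary density ratio}

We consider $N_B$ bosons and $N_F$ fermions in a periodic box of volume $V$, with $\hbar=k_B=1$ and
\begin{align}
H={}&\sum_{s=B,F}\int\psi_s^\dagger h_s\psi_s+g\int \hat n_B\hat n_F+H_{BB},\nonumber\\
H_{BB}={}&\frac12\iint U(\mathbf r-\mathbf r')\,{:}\hat n_B(\mathbf r)\hat n_B(\mathbf r'){:}\,.
\label{H}
\end{align}
Here $h_s$ is the kinetic energy $k^2/2m_s$ plus an optional trapping potential, and $U\ge0$ is any even, finite boson repulsion. Space is discretized with spacing $\ell$, so that $\int=\ell^3\sum_{\mathbf r}$ \cite{Werner}. The coupling $g<0$ is fixed by the boson-fermion scattering length $a$ through
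\begin{equation}
\frac1g=\frac{m_r}{2\pi a}-\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac{2m_r}{k^2},
\label{g}
\end{equation}
where $m_r$ is the reduced mass. A broad resonance corresponds to $\ell\to0$. The constants in our inequalities do not depend on $\ell$.

Short-range pairing is measured by the contact \cite{Tan,Braaten,Werner},
\begin{equation}
\mathcal C=4m_r^2g^2\int\langle\hat n_B\hat n_F\rangle=-8\pi m_r\Big\langle\frac{\partial H}{\partial(1/a)}\Big\rangle .
\label{C}
\end{equation}
The condensate occupies an eigenfunction $u$ of the bosonic one-body density matrix. In the absence of a trap we simply take $u=V^{-1/2}$. With $b=\int u^*\psi_B$, the order parameter is $\phi=N_0/N_B$, where $N_0=\langle b^\dagger b\rangle$. We also write $n_F=N_F/V=k_F^3/6\pi^2$, $E_F=k_F^2/2m_F$ and $\eta=(k_Fa)^{-1}$.

\section{Ceiling on the order parameter}

A condensed boson can lower its energy only by meeting a fermion, and the amplitude for this is limited by the contact. To make this precise, we define the condensate frequency $\omega$ by $\langle b^\dagger[b,H]\rangle=\omega N_0$. Its real part is the rate at which the condensate phase winds, and its imaginary part is $\frac12\,d\ln N_0/dt$. For \emph{every} state, pure or mixed, we find
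\begin{equation}
\sqrt\phi\;|\omega-\epsilon_u|\le\frac1{2m_r}\sqrt{\frac{\bar n_F\,\mathcal C}{N_B}}+\delta .
\label{any}
\end{equation}
Here $\epsilon_u=\langle u|h_B|u\rangle$, and $\bar n_F$ is the fermion density seen by the condensate. Without a trap, $\epsilon_u=0$ and $\bar n_F=n_F$. The term $\delta$, defined in Eq.~\eqref{delta}, accounts for the boson repulsion. It vanishes for $U=0$ and reduces to $4\pi a_{BB}n_B/m_B$ for a weakly repulsive uniform gas. We estimate $\delta\approx0.02E_F$ for Ref.~\cite{Duda}. Equation~\eqref{any} assumes neither equilibrium nor a local density approximation, so it applies during a magnetic-field ramp.

In equilibrium, $\omega$ can be replaced by the boson chemical potential. For the untrapped gas with $\mu_B<0$, this yields our main result,
\begin{equation}
\boxed{\ \sqrt\phi\le\sqrt\Phi+\zeta,\qquad
\Phi=\frac{n_F\,\mathcal C}{4m_r^2\,\mu_B^2\,N_B}\ }
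\label{main}
\end{equation}
with $\zeta=\delta/|\mu_B|+\sqrt{T/(N_B|\mu_B|)}$. For a large sample with negligible boson repulsion it reads $\phi\le\Phi$. In a trap, $\mu_B$ is replaced by $\mu_B-\epsilon_u$ and $n_F$ by $\bar n_F$. Because the inequality bounds $N_0$ itself, it can be normalized to any reference number, including the sum of condensed and associated bosons used in Ref.~\cite{Duda}.

The ceiling $\Phi$ depends only on the equation of state. If the interaction energy per boson is independent of $n_B/n_F$, then so is $\Phi$. At weak attraction, $\mu_B\to2\pi an_F/m_r$ and $\mathcal C/N_B\to16\pi^2a^2n_F$, so that $\Phi\to1$. For a gas of tightly bound dimers and excess fermions, $\mu_B\to-1/(2m_ra^2)$ \cite{Gualerzi} and $\mathcal C/N_B\to8\pi/a$, so that $\Phi\to(4/3\pi)(k_Fa)^3$. Both limits are the same for all masses and concentrations, which lends support to the universality reported in Refs.~\cite{Guidini,Duda}.

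The numerical constant in Eq.~\eqref{main} is optimal, since equality holds for $N_B=N_F=1$ at every coupling. The bound is also tight in the many-body problem, as a single impurity at $T=0$ shows. In that case $\mu_B$ is the polaron energy $E$ and $Z\le\phi\le\Phi$. For equal masses, second-order perturbation theory gives
\begin{equation}
\Phi\simeq1-\Big(\frac2{15}+\frac1{4\pi^2}\Big)(k_Fa)^2 ,
\label{weak}
\end{equation}
which accounts for $78\%$ of the known depletion $1-Z\simeq(2/\pi^2)(k_Fa)^2$ \cite{Viverit,Gualerzi}.

At unitarity, the diagrammatic Monte Carlo energy $E=-0.6157E_F$ \cite{VanHoucke} and the variational estimate $\mathcal C=4.28k_F$ \cite{Punk,Liu} give $\Phi=0.763$. The Monte Carlo weight is $Z=0.759(3)$ \cite{Vlietinck}. This comparison relies on an approximate contact, but it can be turned around: the two Monte Carlo values alone imply $\mathcal C\ge4.26(2)k_F$. The fRG value $Z=0.796$ \cite{Schmidt} would require $\mathcal C\ge4.47k_F$ at the same energy.

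\section{Area under the depletion curve}

The contact can be eliminated from Eq.~\eqref{main}. We fix $N_F$, $V$ and $T>0$, and vary $\eta$ while adjusting $\mu_B$ so that the bosonic grand potential $\Omega$ stays constant. These lines foliate the $(\eta,\mu_B)$ plane, and the boson concentration on them is arbitrary. On each of them the ceiling is a total derivative,
\begin{equation}
\Phi=-\frac{2}{3\pi}\frac{d}{d\eta}\frac1\varepsilon,\qquad
\varepsilon=\frac{2m_r|\mu_B|}{k_F^2}.
\label{deriv}
\end{equation}
Let $\phi_*=[\max(0,\sqrt\phi-\zeta)]^2$, which equals $\phi$ when $\zeta$ is negligible. Starting from any point $\eta_1$ with $\mu_B<0$, we obtain
\begin{equation}
\int_{\eta_1}^{\eta_2}\phi_*\,d\eta\le\frac2{3\pi}\Big[\frac1{\varepsilon(\eta_1)}-\frac1{\varepsilon(\eta_2)}\Big]<\frac{2}{3\pi\varepsilon(\eta_1)} .
\label{area}
\end{equation}
The binding energy at one coupling thus limits how much condensate can survive at all stronger couplings. Only a lower bound on $\varepsilon(\eta_1)$ is needed, and a trial state can supply one. For a single impurity in its ground state, Eq.~\eqref{area} holds with $Z$ in place of $\phi_*$.

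\section{Parameter-free bound on the polaron weight}

The order parameter of Ref.~\cite{Duda} follows the impurity weight $Z$ over most of the interaction range. For this quantity we can dispense with thermodynamic input altogether. We take $m_B\le m_F$ and set
\begin{gather}
\alpha=\frac{m_F}{m_B+m_F},\qquad\gamma=2\alpha-1,\qquad y^2=\varepsilon+\tfrac35\gamma,\nonumber\\
\tau^2=\varepsilon+\tfrac57\gamma,\qquad\sigma^2=y^2+\tfrac25\alpha^2 .
\end{gather}
A test state that vanishes whenever the impurity touches a fermion shows that the weight is bounded by the energy alone. In the thermodynamic and zero-range limits, $2m_r|E|/k_F^2\ge\varepsilon$ implies
\begin{equation}
\boxed{\ \frac1Z\ge1+\frac{3\varepsilon^2}{2}\Big[\frac1{1+\sigma^2}+\frac{\arctan\sigma}{\sigma}\Big]\ }
\label{Z}
\end{equation}
The ground state has at least this binding energy as soon as
\begin{equation}
\eta\ge\frac2\pi\Big[1+y\arctan y-\frac45\alpha^2J(\tau)\Big]-\frac2{3\pi\varepsilon},
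\label{eta}
\end{equation}
where
\begin{equation}
J(\tau)=\frac{3\arctan\tau}{8\tau}+\frac{5+3\tau^2}{8(1+\tau^2)^2}.
\label{J}
\end{equation}
As $\varepsilon$ runs from $0$ to $\infty$, Eqs.~\eqref{Z} and \eqref{eta} trace out a ceiling on $Z$ for the whole resonance. It is below one at every finite $\eta$ and approaches $(4/3\pi)\eta^{-3}$ as $\eta\to\infty$.

For equal masses at unitarity we may take $\varepsilon=0.298$, which gives $Z\le0.83$. Table~\ref{tab} lists the results for the Na--K mass ratio. At $\eta=1.43$, beyond which the measured condensate is no longer resolved \cite{Duda}, the weight is at most $0.14$.

\begin{table}[t]
\caption{\textbf{Bounds for $m_B/m_F=23/40$.} The entries follow from Eqs.~\eqref{eta}, \eqref{Z} and \eqref{area} and are rounded in the safe direction.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\eta$ & $0$ & $0.5$ & $1$ & $1.43$ & $2$\\
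\hline
$2m_r|E|/k_F^2\ge$ & 0.284 & 0.547 & 1.19 & 2.18 & 4.10\\
$Z\le$ & 0.85 & 0.63 & 0.30 & 0.14 & 0.053\\
$\int_\eta^\infty Z\,d\eta'\le$ & 0.75 & 0.39 & 0.18 & 0.098 & 0.052
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We have shown that the loss of the condensate in a resonant Bose--Fermi mixture is enforced by its thermodynamics. The resulting ceiling is exact at any concentration, including matched densities. Any calculation of the condensate fraction can be checked against it using its own equation of state. It can also be tested experimentally, since radio-frequency spectroscopy gives access to energies and contacts in Na--K mixtures \cite{Yan}.

Our results are upper bounds. They do not show that $\phi$ vanishes at a finite coupling, and they do not fix the position or the order of the transition. At finite concentration they need an energy as input. Moreover, the true ground state with several bosons may contain trimers or droplets. Equation~\eqref{any} is unaffected by this, but applying Eqs.~\eqref{main} and \eqref{area} to a metastable branch requires the usual assumption that the branch is internally equilibrated. A matching lower bound on the polaronic side would turn the ceiling into a determination of the order parameter.

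\begin{thebibliography}{99}
\bibitem{Powell} S. Powell, S. Sachdev, and H. P. B\"uchler, Phys. Rev. B \textbf{72}, 024534 (2005).
\bibitem{Fratini} E. Fratini and P. Pieri, Phys. Rev. A \textbf{81}, 051605(R) (2010).
\bibitem{Ludwig} D. Ludwig, S. Floerchinger, S. Moroz, and C. Wetterich, Phys. Rev. A \textbf{84}, 033629 (2011).
\bibitem{Bertaina} G. Bertaina, E. Fratini, S. Giorgini, and P. Pieri, Phys. Rev. Lett. \textbf{110}, 115303 (2013).
\bibitem{Guidini} A. Guidini, G. Bertaina, D. E. Galli, and P. Pieri, Phys. Rev. A \textbf{91}, 023603 (2015).
\bibitem{Duda} M. Duda \emph{et al.}, arXiv:2111.04301; Nat. Phys. \textbf{19}, 720 (2023).
\bibitem{Gualerzi} C. Gualerzi, L. Pisani, and P. Pieri, arXiv:2504.06681.
\bibitem{Foster} S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.
\bibitem{Roepstorff} G. Roepstorff, J. Stat. Phys. \textbf{18}, 191 (1978).
\bibitem{Toth} B. T\'oth, J. Stat. Phys. \textbf{65}, 373 (1991).
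\bibitem{Leggett} A. J. Leggett, New J. Phys. \textbf{3}, 23 (2001).
\bibitem{Levinsen} J. Levinsen, P. Massignan, S. Endo, and M. M. Parish, J. Phys. B \textbf{50}, 072001 (2017).
\bibitem{Werner} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012).
\bibitem{Tan} S. Tan, Ann. Phys. \textbf{323}, 2971 (2008).
\bibitem{Braaten} E. Braaten and L. Platter, Phys. Rev. Lett. \textbf{100}, 205301 (2008).
\bibitem{Viverit} L. Viverit and S. Giorgini, Phys. Rev. A \textbf{66}, 063604 (2002).
\bibitem{VanHoucke} K. Van Houcke, F. Werner, and R. Rossi, Phys. Rev. B \textbf{101}, 045134 (2020).
\bibitem{Punk} M. Punk, P. T. Dumitrescu, and W. Zwerger, Phys. Rev. A \textbf{80}, 053605 (2009).
\bibitem{Liu} W. E. Liu, Z.-Y. Shi, M. M. Parish, and J. Levinsen, arXiv:2002.01211.
\bibitem{Vlietinck} J. Vlietinck, J. Ryckebusch, and K. Van Houcke, Phys. Rev. B \textbf{87}, 115133 (2013).
\bibitem{Schmidt} R. Schmidt and T. Enss, Phys. Rev. A \textbf{83}, 063620 (2011).
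\bibitem{Yan} Z. Z. Yan, Y. Ni, C. Robens, and M. W. Zwierlein, Science \textbf{368}, 190 (2020).
\bibitem{Fannes} M. Fannes and A. Verbeure, Commun. Math. Phys. \textbf{55}, 125 (1977).
\bibitem{Combescot} R. Combescot and S. Giraud, Phys. Rev. Lett. \textbf{101}, 050404 (2008).
\bibitem{Weinhold} F. Weinhold, J. Math. Phys. \textbf{11}, 2127 (1970).
\bibitem{Chevy} F. Chevy, Phys. Rev. A \textbf{74}, 063628 (2006).
\end{thebibliography}

\clearpage

\section*{Supplemental Material}

\subsection{Inequality for an arbitrary state}

We assume $N_0>0$, since there is otherwise nothing to prove. The commutator of $b$ with Eq.~\eqref{H} is
\begin{equation}
[b,H]=\int u^*\Big[h_B+g\hat n_F+\int_{\mathbf r'}U(\mathbf r-\mathbf r')\hat n_B(\mathbf r')\Big]\psi_B .
\end{equation}
We multiply by $b^\dagger$ from the left and take the expectation value. The first term gives $\epsilon_uN_0$ because $u$ is an eigenfunction of the one-body density matrix. Without a trap it vanishes because $h_Bu=0$. Hence
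\begin{equation}
(\omega-\epsilon_u)N_0=X_F+X_B,
\label{eom}
\end{equation}
where
\begin{align}
X_F&=\int\big\langle(u\,\psi_Fb)^\dagger\,(g\,\psi_F\psi_B)\big\rangle,\\
X_B&=\iint U(\mathbf r-\mathbf r')\big\langle(u(\mathbf r)\psi_B(\mathbf r')b)^\dagger\,\psi_B(\mathbf r')\psi_B(\mathbf r)\big\rangle .
\end{align}
Both are scalar products, the second one because $U\ge0$. The Cauchy--Schwarz inequality and Eq.~\eqref{C} give
\begin{equation}
|X_F|^2\le N_0\bar n_F\,\frac{\mathcal C}{4m_r^2},\qquad
|X_B|^2\le2N_0\,\nu\,\langle H_{BB}\rangle ,
\label{cs}
\end{equation}
with
\begin{align}
\bar n_F&=\frac1{N_0}\int|u|^2\langle b^\dagger\hat n_Fb\rangle,\\
\nu&=\frac1{N_0}\iint U(\mathbf r-\mathbf r')|u(\mathbf r)|^2\langle b^\dagger\hat n_B(\mathbf r')b\rangle .
\end{align}
Inserting Eq.~\eqref{cs} into Eq.~\eqref{eom} and dividing by $\sqrt{N_0N_B}$ proves Eq.~\eqref{any} with
\begin{equation}
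\delta=\sqrt{2\nu\langle H_{BB}\rangle/N_B}\,.
\label{delta}
\end{equation}
For constant $u$ and fixed $N_F$, we have $\bar n_F=N_F/V$ exactly. If $N_B$ is also fixed, $\nu=(N_B-1)V^{-1}\int U$. To first order in $U$, a uniform condensate therefore has $\delta=n_B\int U=4\pi a_{BB}n_B/m_B$. The estimate in the main text uses $a_{BB}\approx2.8\,$nm, $n_B=n_F$ and $k_F\approx8\,\mu{\rm m}^{-1}$, which corresponds to $T_F\approx400\,$nK \cite{Duda}.

For the untrapped ground state $\Psi$ with $N_B=N_F=1$, both $u\psi_Fb\Psi$ and $g\psi_F\psi_B\Psi$ are position-independent multiples of the vacuum. The first inequality in Eq.~\eqref{cs} is then an equality, and $X_B=0$ and $\omega=\mu_B$. This proves that the constant in Eq.~\eqref{main} is optimal.

\subsection{Condensate frequency in equilibrium}

Let $\Psi$ be a ground state with $N_B$ bosons and energy $E(N_B)$, and set $\mu_B=E(N_B)-E(N_B-1)$. The variational principle for $b\Psi$ gives
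\begin{equation}
\omega N_0=E(N_B)N_0-\langle b\Psi|H|b\Psi\rangle\le\mu_BN_0 .
\end{equation}

At $T>0$ we fix $N_F$ and use the Gibbs state of $K=H-\mu_B\hat N_B$, with $N_B=\langle\hat N_B\rangle$. We assume $U(0)>0$, so that the partition function $\Xi$ converges for every $\mu_B$. The next step is the energy-entropy inequality of Ref.~\cite{Fannes}, whose short proof we include. In an eigenbasis of $K$, the weights $p_{mn}=e^{-K_n/T}|\langle m|b|n\rangle|^2/(\Xi N_0)$ sum to one and satisfy
\begin{align}
\sum_{mn}p_{mn}(K_n-K_m)&=\omega-\mu_B,\\
\sum_{mn}p_{mn}e^{(K_n-K_m)/T}&=\frac{\langle bb^\dagger\rangle}{N_0}=1+\frac1{N_0}.
\end{align}
Jensen's inequality yields $\omega-\mu_B\le T\ln(1+1/N_0)\le T/N_0$.

In both cases, let $D=\epsilon_u-\mu_B>0$ and let $R$ be the right-hand side of Eq.~\eqref{any} multiplied by $\sqrt{N_B}$. Then $(D-T/N_0)\sqrt{N_0}\le R$. Solving this quadratic inequality for $\sqrt{N_0}$ gives
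\begin{equation}
\sqrt{N_0}\le\frac{R+\sqrt{R^2+4DT}}{2D}\le\frac RD+\sqrt{\frac TD},
\end{equation}
which is Eq.~\eqref{main} and its version for a trap.

\subsection{Integration across the resonance}

The grand potential $\Omega=-T\ln\Xi$ is smooth, and by Eq.~\eqref{C}
\begin{equation}
d\Omega=-N_B\,d\mu_B-\frac{\mathcal C}{8\pi m_r}\,d(1/a).
\end{equation}
It decreases with both $\mu_B$ and $1/a$. As $\mu_B\to-\infty$, it tends to the free energy of the fermions alone, which does not depend on $a$. The line of constant $\Omega$ through a given point therefore continues uniquely to all larger $1/a$ for which $g<0$. On this line
\begin{equation}
\frac{d\mu_B}{d(1/a)}=-\frac{\mathcal C}{8\pi m_rN_B}\le0,
\end{equation}
so $\mu_B$ stays negative. Substituting for $\mathcal C/N_B$ in $\Phi$ gives Eq.~\eqref{deriv}. Since $\phi_*\le\Phi$ by Eq.~\eqref{main}, integration gives Eq.~\eqref{area}.

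Any trial state with $N_{\rm tr}$ bosons and energy $E_{\rm tr}$ obeys $\Omega\le E_{\rm tr}-\mu_BN_{\rm tr}$. Thus $-\mu_B\ge(\Omega-E_{\rm tr})/N_{\rm tr}$, which bounds $\varepsilon(\eta_1)$ from below whenever $E_{\rm tr}<\Omega$.

For a single impurity we take a closed-shell Fermi sea $|{\rm FS}\rangle$ of energy $E_{\rm FS}$ and write $|0\rangle=b_0^\dagger|{\rm FS}\rangle$. The ground state $\Psi$ has energy $E_{\rm FS}+E$ and weight $Z=|\langle0|\Psi\rangle|^2\le N_0$. Here $\mu_B=E\le gn_F<0$ and $\zeta=0$. In a finite system $E$ is continuous and piecewise analytic in $1/a$, with $dE/d(1/a)=-\mathcal C/8\pi m_r$ away from level crossings. Equations~\eqref{deriv} and \eqref{area} follow as before. By Fatou's lemma, Eq.~\eqref{area} survives the limits $V\to\infty$ and $\ell\to0$.

\subsection{Test state that vanishes at contact}

From now on $k>k_F$ labels particles, $q<k_F$ labels holes, and $\langle\cdot\rangle_q$ is the average over the Fermi sea. The states $|\mathbf k\mathbf q\rangle=b^\dagger_{\mathbf q-\mathbf k}c^\dagger_{\mathbf k}c_{\mathbf q}|{\rm FS}\rangle$ are orthonormal and have kinetic energies $E_{\rm FS}+E_{\mathbf{kq}}$ with $E_{\mathbf{kq}}>0$. We choose real $\beta_{\mathbf k}$ with $\sum_{\mathbf k}\beta_{\mathbf k}=1$ and define
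\begin{equation}
|\chi\rangle=|0\rangle-\sum_{\mathbf{kq}}\beta_{\mathbf k}|\mathbf k\mathbf q\rangle .
\end{equation}
Let $C=\sum_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}c_{\mathbf q}$, $C'=\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}c_{\mathbf k}$ and $f^\dagger=\sum_{\mathbf k}\beta_{\mathbf k}e^{-i\mathbf k\cdot\mathbf r}c^\dagger_{\mathbf k}$. Using $C^2=0$, $\{C,f^\dagger\}=0$, $\{C',f^\dagger\}=1$ and $C'|{\rm FS}\rangle=0$, we find
\begin{equation}
\psi_F(\mathbf r)\psi_B(\mathbf r)|\chi\rangle=\frac1V(C+C')(1-f^\dagger C)|{\rm FS}\rangle=0 .
\end{equation}
The absence of two-hole terms for $\mathbf q$-independent amplitudes is the cancellation identified by Combescot and Giraud \cite{Combescot}. As a result, the interaction annihilates $|\chi\rangle$, and
\begin{align}
(H-E_{\rm FS}-E)|\chi\rangle&=-E|0\rangle-|\chi'\rangle,\\
|\chi'\rangle&=\sum_{\mathbf{kq}}\beta_{\mathbf k}(E_{\mathbf{kq}}-E)|\mathbf k\mathbf q\rangle .
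\end{align}
The left-hand side is orthogonal to $\Psi$, and $|\chi'\rangle$ is orthogonal to $|0\rangle$. As in standard overlap estimates \cite{Weinhold}, this implies
\begin{equation}
E^2Z=|\langle\chi'|\Psi\rangle|^2\le\|\chi'\|^2(1-Z).
\end{equation}
The norm $\|\chi'\|^2=N_F\sum_{\mathbf k}\beta_{\mathbf k}^2\langle(E_{\mathbf{kq}}-E)^2\rangle_q$ is smallest when $\beta_{\mathbf k}\propto1/\langle(E_{\mathbf{kq}}-E)^2\rangle_q$. With this choice,
\begin{equation}
\frac1Z\ge1+\frac1{N_F}\sum_{\mathbf k}\frac1{\langle(1+E_{\mathbf{kq}}/|E|)^2\rangle_q}.
\label{Zfinite}
\end{equation}
The right-hand side increases with $|E|$, so $|E|$ may be replaced by any lower bound $\varepsilon k_F^2/2m_r$.

We now let $V\to\infty$ and then $\ell\to0$, and set $k_F=1$. The conclusion holds for every limit point of $Z$. The excitation energies become
\begin{equation}
X\equiv2m_rE_{\mathbf{kq}}+\varepsilon=k^2+\varepsilon+\gamma q^2-w,\quad w=2\alpha\,\mathbf k\cdot\mathbf q .
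\label{X}
\end{equation}
Folding into the Brillouin zone can only lower $E_{\mathbf{kq}}$, which strengthens both Eq.~\eqref{Zfinite} and the estimate of the next subsection. With $\langle q^2\rangle_q=3/5$ and $\langle q^4\rangle_q=3/7$,
\begin{equation}
\langle X^2\rangle_q=(k^2+y^2)^2+\tfrac45\alpha^2k^2+\tfrac{12}{175}\gamma^2\le(k^2+\sigma^2)^2 ,
\end{equation}
where the last step uses $0\le\gamma\le\alpha^2$ and $12/175<4/25$. Equation~\eqref{Zfinite} then gives
\begin{equation}
\frac1Z\ge1+3\varepsilon^2\int_1^\infty\frac{k^2\,dk}{(k^2+\sigma^2)^2},
\end{equation}
which is Eq.~\eqref{Z}.

\subsection{Closed-form bound on the binding energy}

For a trial energy $E'<0$ we use a state of Chevy's form \cite{Chevy},
\begin{equation}
|\Psi'\rangle=|0\rangle-\frac{E'}{N_F}\sum_{\mathbf{kq}}\frac{|\mathbf k\mathbf q\rangle}{E_{\mathbf{kq}}-E'} .
\end{equation}
We define $I=V^{-1}\sum_{\mathbf k}\langle(E_{\mathbf{kq}}-E')^{-1}\rangle_q$ and $s=1-E'I/n_F>0$. The kinetic part of $\langle\Psi'|H-E_{\rm FS}-E'|\Psi'\rangle$ equals $-E's$. The interaction part is $g\int\|\psi_F\psi_B\Psi'\|^2$. Since $g<0$, we bound it from above by keeping only the component of $\psi_F\psi_B\Psi'$ along $C|{\rm FS}\rangle$, which gives $gn_Fs^2$. Altogether,
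\begin{equation}
\langle\Psi'|H-E_{\rm FS}-E'|\Psi'\rangle\le-sgE'\Big(\frac1g+I-\frac{n_F}{E'}\Big).
\end{equation}
Because $gE'>0$, it follows that $E\le E'$ whenever
\begin{equation}
\frac1g+I\ge\frac{n_F}{E'} .
\label{cond}
\end{equation}

It remains to bound $I$ from below. We set $k_F=1$ and $E'=-\varepsilon/2m_r$, and take $X$ from Eq.~\eqref{X}. Any real $B$ satisfies $1/X\ge2B-B^2X$. We choose $B=1/A+w/(AA')$, where
\begin{equation}
A=\langle X\rangle_q=k^2+y^2,\qquad A'=\frac{\langle w^2X\rangle_q}{\langle w^2\rangle_q}=k^2+\tau^2 .
\end{equation}
Odd powers of $w$ average to zero, so $\langle wX\rangle_q=-\langle w^2\rangle_q=-\frac45\alpha^2k^2$. Using also $A\le A'$,
\begin{equation}
\Big\langle\frac1X\Big\rangle_q\ge\frac1A+\frac{\langle w^2\rangle_q}{A^2A'}\ge\frac1{k^2+y^2}+\frac{4\alpha^2k^2}{5(k^2+\tau^2)^3}.
\end{equation}
The integral $\int_1^\infty k^4(k^2+\tau^2)^{-3}dk$ is the function $J(\tau)$ of Eq.~\eqref{J}. With Eq.~\eqref{g}, the limits $V\to\infty$ and $\ell\to0$ give
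\begin{equation}
\frac{2\pi}{m_r}\Big(\frac1g+I\Big)\ge\eta-\frac2\pi\Big[1+y\arctan y-\frac45\alpha^2J(\tau)\Big].
\end{equation}
Since $2\pi n_F/(m_rE')=-2/(3\pi\varepsilon)$, Eq.~\eqref{cond} holds for large $V$ and small $\ell$ whenever Eq.~\eqref{eta} holds strictly. The right-hand side of Eq.~\eqref{eta} increases continuously and strictly from $-\infty$ to $\infty$ with $\varepsilon$, so the case of equality follows by continuity. For large $\varepsilon$ it behaves as $\sqrt\varepsilon$, while the right-hand side of Eq.~\eqref{Z} behaves as $3\pi\varepsilon^{3/2}/4$. This gives the asymptote $(4/3\pi)\eta^{-3}$.

\subsection{Ceiling at weak coupling}

This subsection uses ordinary perturbation theory. It serves only to assess the tightness of Eq.~\eqref{main}, and none of the bounds depends on it. We take $m_B=m_F=m$ and $k_F=1$, and write
\begin{align}
\Psi&=\sqrt Z\Big[|0\rangle+\sum_{\mathbf{kq}}A_{\mathbf{kq}}|\mathbf k\mathbf q\rangle+\dots\Big],\\
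g\psi_F\psi_B\Psi&=\frac{\sqrt Z}V\sum_{\mathbf q}t_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}c_{\mathbf q}|{\rm FS}\rangle+\dots,
\end{align}
where the dots stand for terms with at least two holes. Projecting the Schr\"odinger equation on $|0\rangle$ gives $E=n_F\langle t\rangle_q$. The one-hole term contributes $Zn_F\langle t^2\rangle_q$ to $\mathcal C/4m_r^2$.

With $g_0=4\pi a/m$, the leading orders are $A_{\mathbf{kq}}=-mg_0/[V(k^2-\mathbf k\cdot\mathbf q)]$ and $t_{\mathbf q}=g_0[1+(2a/\pi)L(q)]$, where
\begin{equation}
L(k)=\frac12+\frac{1-k^2}{4k}\ln\Big|\frac{1+k}{1-k}\Big| .
\end{equation}
The term with holes $\mathbf q,\mathbf q'$ and a particle $\mathbf k$ has an amplitude of modulus $|g_0(A_{\mathbf{kq}}-A_{\mathbf{kq}'})|/V$. Such terms add $N_F\sum_{\mathbf k}(\langle A^2\rangle_q-\langle A\rangle_q^2)$ to $\Phi$. Since $1-Z=N_F\sum_{\mathbf k}\langle A^2\rangle_q$ at this order,
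\begin{equation}
\Phi\simeq\frac{\langle t^2\rangle_q}{\langle t\rangle_q^2}-N_F\sum_{\mathbf k}\langle A\rangle_q^2 .
\end{equation}
Using $\langle(k^2-\mathbf k\cdot\mathbf q)^{-1}\rangle_q=3L(k)$ and $\langle L\rangle_q=3/4$, this becomes
\begin{equation}
\Phi\simeq1+\frac{12a^2}{\pi^2}\Big[\int_0^1k^2L^2dk-\frac3{16}-\int_1^\infty k^2L^2dk\Big].
\end{equation}
The substitutions $k=\tanh x$ and $k=\coth x$ give $\int_0^1k^2L^2dk=\frac1{12}+\frac{\pi^2}{90}$ and $\int_1^\infty k^2L^2dk=\frac{\pi^2}{45}-\frac1{12}$. Inserting these values yields Eq.~\eqref{weak}.

\end{document}
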